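\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

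\title{Monge--Amp\`ere Equations with a Point Singularity\\ and Uniqueness of the Center-Outward Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The center-outward quantile function of a law $P$ on $\R^d$ is the optimal transport map from the spherical uniform distribution, whose density blows up at the origin. Its value there, the center-outward median, was known to be a point for $d\le2$, but only to be a convex null set for $d\ge3$. We prove that it is a point in every dimension when $P$ has a convex support and a density locally bounded away from zero and infinity. The quantile function is then a homeomorphism, and at the origin it is H\"older continuous of every order below the optimal exponent $1/d$. For H\"older densities we find its exact profile: the inner quantile contours of every such law are asymptotically spheres. These facts follow from a local theorem on $\det D^2\phi=|u|^{\kappa-d}$, $0<\kappa<d$, which extends a planar result of Daskalopoulos and Savin to all dimensions. Finally, we linearize the Monge--Amp\`ere equation across the singularity and show that the quantile function, median included, depends in a $\CC^1$ way on $P$.
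\end{abstract}

\section{Introduction}

Optimal transport provides a notion of quantile for multivariate data \cite{CGHH,HBCM}. Let $U$ be the \emph{spherical uniform distribution} on the unit ball $\B\subset\R^d$, that is, the law of a uniform direction multiplied by an independent uniform radius. The \emph{center-outward quantile function} of a law $P$ is the gradient $\Q=\nabla\phi$ of a convex function that pushes $U$ to $P$ \cite{McCann}. This reference is chosen so that the image of the ball of radius $\tau$ has probability $\tau$. If $P$ has density $p$, then
\begin{equation}\label{eq:MA}
\det D^2\phi=\frac{|u|^{1-d}}{d\,\omega_d\,p(\nabla\phi)}\qquad\text{in }\B,
\end{equation}
where $\omega_d$ is the volume of $\B$. The quantile regions shrink, as $\tau\to0$, to the \emph{center-outward median} $K=\partial\phi(0)$.

The right-hand side of \eqref{eq:MA} is unbounded at the origin, and it is not doubling on convex sets. Caffarelli's theory therefore does not apply at the point that defines the median. Figalli \cite{Figalli18} proved that $\Q$ is a homeomorphism away from the origin and that $K$ is a compact convex set of measure zero. This was extended to convex supports in \cite{BGH20}. Both papers show that $K$ is a point when $d=2$. To our knowledge the case $d\ge3$ has remained open, and statistical work treats the median as a set \cite{HBCM,BGH25}. On the analytic side, Daskalopoulos and Savin \cite{DS} proved that planar solutions of $\det D^2\phi=|u|^{\alpha}$, $-2<\alpha<0$, are asymptotically radial at the origin.

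The same singularity obstructs linearization. Building on \cite{Loeper}, Gonz\'alez-Sanz and Sheng \cite{GS} showed that transport maps are $\CC^1$ along smooth curves of targets with moving supports, and deduced smoothness of quantile regressors and a central limit theorem. They need a reference density that is H\"older continuous and positive, and their regression example uses the uniform law on the ball in place of $U$. Later work on linear response, influence functions and limit laws \cite{CDK,GSWA,GMS,Kono} also assumes a bounded reference density. None of these results covers center-outward quantiles.

\subsubsection*{Results and Methodology}

We prove that the median is a single point $\m$ in every dimension, under the assumptions of \cite{Figalli18,BGH20}. If $p$ is H\"older continuous near $\m$, we obtain
\[
\Q(u)=\m+\Big(\frac{|u|}{\omega_d\,p(\m)}\Big)^{1/d}\frac{u}{|u|}+o(|u|^{1/d})
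\]
(Theorem~\ref{thm:median}). Both statements have analogues for every integrable power singularity (Theorem~\ref{thm:local}). We then prove the linearization theorem of \cite{GS} for the reference $U$ (Theorem~\ref{thm:time}).

The proofs study the sublevel sets $Z_t$ of the conjugate $\phi^*$. Homogeneity of the reference measure replaces the doubling property and gives
\[
|Z_t|\asymp t\int_{\Sp}\frac{d\theta}{w_t(\theta)},
\]
where $w_t(\theta)$ is the width of $Z_t$ in the direction $\theta$. If $\dim K\ge2$, the integral stays bounded and $Z_t$ is too small to carry the mass that it must receive. If $\dim K=1$, the integral diverges. The reference measure then looks translation invariant along $K$, and a variant of Caffarelli's localization argument \cite{Caf90a} applies. The H\"older estimate comes from a dimension reduction: when $Z_t$ is very eccentric, the normalized reference measure is close to a spherical uniform measure on a subspace.

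To find the profile we adapt the monotonicity formula of Collins and Tong \cite{CT} to a singular density. It forces the sets $Z_t$ to stay round and the blow-ups to be homogeneous. Homogeneous solutions correspond to self-similar solutions of a Gauss curvature flow, which were classified by Brendle, Choi and Daskalopoulos \cite{BCD}. With the profile in hand, the implicit function argument of \cite{GS} can be run in weighted H\"older spaces.

\subsubsection*{Organization}

Section~\ref{sec:not} fixes notation. Section~\ref{sec:main} contains the main results and Section~\ref{sec:app} their statistical consequences. Theorems~\ref{thm:local} and~\ref{thm:time} are proved in Sections~\ref{sec:local} and~\ref{sec:time}.

\section{Notation}\label{sec:not}

Throughout, $d\ge2$. We write $B_r$ for the open ball of radius $r$ about the origin, $\B=B_1$, and $d\theta$ for the uniform probability measure on $\Sp=\partial\B$. The volume of a set $E$ is $|E|$, and $F_\#\sigma$ is the image of a measure $\sigma$ under $F$. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$. The constant may depend on the solution at hand, but not on the scale.

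A Radon measure $\sigma$ is \emph{$\kappa$-homogeneous} if $\sigma(sE)=s^\kappa\sigma(E)$ for all $s>0$. For $0<\kappa<d$ we set
\[
q(u)=\frac{\kappa}{d\,\omega_d}|u|^{\kappa-d},\qquad \mu=q\,du,\qquad a=1+\frac\kappa d .
\]
Thus $\mu$ is $\kappa$-homogeneous and $\mu(B_r)=r^\kappa$. For $\kappa=1$, the restriction of $\mu$ to $\B$ is $U$.

For $c\in\R$, the space $\CC^{k,\alpha}_c$ consists of the functions on $\overline\B\setminus\{0\}$ for which
\[
\sup_{0<s\le1}s^{-c}\,\|f(s\,\cdot)\|_{\CC^{k,\alpha}(\{1/2\le|u|\le1\})}<\infty .
\]
Taking the supremum over all $s>0$ defines $\CC^{k,\alpha}_c(\R^d\setminus\{0\})$.

\section{Main Results}\label{sec:main}

\begin{definition}\label{def:adm}
A probability measure $P$ is \emph{admissible} if it has a density $p$ that vanishes outside an open convex set $\Omega$ and is bounded away from zero and infinity on each bounded subset of $\Omega$.
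\end{definition}

For admissible $P$, let $\phi:\B\to\R$ be the convex function with $(\nabla\phi)_\#U=P$ and $\phi(0)=0$. We use the following known result.

\begin{proposition}[\cite{Figalli18,BGH20}]\label{prop:known}
The set $K=\partial\phi(0)$ is compact, convex and of measure zero. The function $\phi$ is differentiable on $\B\setminus\{0\}$, and $\nabla\phi$ is a homeomorphism from $\B\setminus\{0\}$ onto $\Omega\setminus K$.
\end{proposition}

\begin{theorem}\label{thm:median}
Let $P$ be admissible.
\begin{enumerate}[label=(\arabic*)]
\item The median $K$ is a single point $\m\in\Omega$, and $\Q=\nabla\phi$ is a homeomorphism from $\B$ onto $\Omega$.
\item For every $\beta<1/d$, we have $|\Q(u)-\m|\lesssim|u|^\beta$ near the origin.
\item If $p$ is H\"older continuous near $\m$, then, as $u\to0$,
\[
\Q(u)=\m+c_*|u|^{1/d}\frac u{|u|}+o(|u|^{1/d}),\qquad c_*=(\omega_d\,p(\m))^{-1/d}.
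\]
\end{enumerate}
\end{theorem}

This is a consequence of a local statement about singular Monge--Amp\`ere equations.

\begin{theorem}\label{thm:local}
Let $0<\kappa<d$. Let $\phi$ be strictly convex near the origin, with $\phi(0)=0$, and suppose that for some $\Lambda\ge1$ and all Borel sets $E$ in a neighborhood of the origin,
\begin{equation}\label{eq:two}
\Lambda^{-1}\mu(E)\le|\partial\phi(E)|\le\Lambda\mu(E).
\end{equation}
\begin{enumerate}[label=(\arabic*)]
\item The function $\phi$ is differentiable at the origin. Set $\m=\nabla\phi(0)$.
\item If $\kappa=1$, then $|\nabla\phi(u)-\m|\lesssim|u|^\beta$ near the origin for every $\beta<1/d$.
\item Suppose also that $\int_{\partial\phi(E)}p=\mu(E)$ for all such $E$, where $p$ is positive and H\"older continuous near $\m$. Then, as $s\to0$,
\[
\phi_s(u):=\frac{\phi(su)-s\ip{\m}{u}}{s^a}\longrightarrow\Phi_*(u):=\frac{c_*}{a}|u|^a,\qquad c_*=(\omega_d\,p(\m))^{-1/d},
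\]
in $\CC^1_{\rm loc}(\R^d)$ and in $\CC^2_{\rm loc}(\R^d\setminus\{0\})$. If $p$ is Lipschitz, the convergence holds in $\CC^{2,\alpha}_{\rm loc}(\R^d\setminus\{0\})$ for every $\alpha<1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
By Proposition~\ref{prop:known}, $\phi$ is strictly convex and $\int_{\partial\phi(E)}p=U(E)$ for Borel $E\subset\B$. The set $\partial\phi(B_{1/2})$ is bounded and lies in $\overline\Omega$, so \eqref{eq:two} holds with $\kappa=1$. Theorem~\ref{thm:local}(1) gives $K=\{\m\}$.

Suppose that $\m\in\partial\Omega$, and let $e$ be an outer unit normal there. Monotonicity gives $\ip{\nabla\phi(e/2)}{e}\ge\ip{\m}{e}$, which contradicts $\nabla\phi(e/2)\in\Omega$. Hence $\nabla\phi$ is a continuous bijection from $\B$ onto $\Omega$, and so a homeomorphism by invariance of domain. Parts (2) and (3) follow from the corresponding parts of Theorem~\ref{thm:local}.
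\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Since $P(\Q(B_\tau))=\tau$, no admissible law satisfies (2) with $\beta>1/d$. In contrast with Caffarelli's interior exponent, the range $\beta<1/d$ does not depend on the bounds on $p$. We do not know whether $\beta=1/d$ is attained for all measurable $p$.
\item Part (3) shows that the inner contours do not reflect the anisotropy of $P$. For instance, they are asymptotically spherical for every nondegenerate Gaussian law, whatever its covariance.
\item For $d\ge3$, uniqueness cannot be proved by working near one point of $K$. The Pogorelov-type function $\psi(x',x_d)=|x'|^{d-1}(1+x_d^2)$ is convex near the origin, satisfies $\det D^2\psi\asymp|\nabla\psi|^{d-1}$ like the conjugate of a solution of \eqref{eq:MA}, and attains its minimum on a segment.
\end{enumerate}
\end{remark}

We now let the target vary. The next definition is that of \cite{GS}, with a more general parameter set.

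\begin{definition}\label{def:family}
Let $I$ be an open subset of a Banach space, $\Omega'$ a bounded open convex set, and $0<\gamma\le1$. A family of probability measures $P_t=p_t\mathbf 1_{\Omega_t}\,dx$, $t\in I$, is a \emph{$\CC^1$ family} if:
\begin{enumerate}[label=(\arabic*)]
\item $\Omega_t=\{h_t<0\}$ and $\overline{\Omega_t}\subset\Omega'$, where $D^2h_t>0$ on $\overline{\Omega'}$ and $t\mapsto h_t\in\CC^{2,\gamma}(\overline{\Omega'})$ is $\CC^1$;
\item $t\mapsto\log p_t\in\CC^{1,\gamma}(\overline{\Omega'})$ is $\CC^1$.
\end{enumerate}
\end{definition}

Fix $0<\alpha<\gamma$, take $\kappa=1$, and define the Banach space
\[
\CX=\{\xi:\ \xi(u)=\ip{y}{u}+\zeta(u),\ y\in\R^d,\ \zeta\in\CC^{2,\alpha}_a\},\qquad \|\xi\|_\CX=|y|+\|\zeta\|_{\CC^{2,\alpha}_a}.
\]
The gradient maps $\CX$ continuously into $\CC^{0,1/d}(\overline\B)$, and $y=\nabla\xi(0)$.

\begin{theorem}\label{thm:time}
Let $\{P_t\}$ be a $\CC^1$ family with center-outward potentials $\phi_t$. Then $t\mapsto\phi_t$ is $\CC^1$ from $I$ to $\CX$. Its derivative $\partial_t\phi_t$, in any direction, is the unique solution $\xi\in\CX$ of
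\begin{equation}\label{eq:lin}
\begin{aligned}
\tr\big([D^2\phi_t]^{-1}D^2\xi\big)+\ip{\nabla\log p_t(\nabla\phi_t)}{\nabla\xi}&=-(\partial_t\log p_t)(\nabla\phi_t)&&\text{in }\B\setminus\{0\},\\
\ip{\nabla h_t(\nabla\phi_t)}{\nabla\xi}&=-(\partial_th_t)(\nabla\phi_t)&&\text{on }\Sp .
\end{aligned}
\end{equation}
In particular, $t\mapsto\Q_t\in\CC^{0,1/d}(\overline\B)$ is $\CC^1$, and the median is $\CC^1$ with $\partial_t\m_t=\nabla\xi(0)$.
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Consistency of the Sample Median}

Uniform convergence of estimated quantiles holds on compact sets where the limit is single valued \cite{Segers}. By Theorem~\ref{thm:median}, these sets may now contain the origin.

\begin{corollary}\label{cor:cons}
Let $P$ be admissible, and let $U_n\to U$ and $P_n\to P$ weakly. Let $\phi_n$ be convex functions such that the graph of $\partial\phi_n$ contains the support of a coupling of $U_n$ and $P_n$. Then, for every $\tau<1$,
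\[
\sup\{|x-\Q(u)|:\ |u|\le\tau,\ x\in\partial\phi_n(u)\}\longrightarrow0 .
\]
In particular, every selection of empirical center-outward medians converges almost surely to $\m$.
\end{corollary}

\begin{proof}
The argument is standard. Limits of the couplings are cyclically monotone, hence equal to $({\rm id},\Q)_\#U$ by \cite{McCann}. Since $\Q$ is continuous, each pair $(w,\Q(w))$, $w\in\B$, is therefore a limit of points of the graphs of $\partial\phi_n$. Let $u_n\to u\in\B$ and $x_n\in\partial\phi_n(u_n)$. Monotonicity, tested at $w=u\pm\delta e_i$, shows that $(x_n)$ is bounded. Any limit point $x$ satisfies $\ip{x-\Q(w)}{u-w}\ge0$ for all $w\in\B$. Letting $w\to u$ from all directions gives $x=\Q(u)$.
\end{proof}

\subsection{Center-Outward Quantile Regression}

Let $\Q(\cdot\,|\,x)$ be the center-outward quantile function of the conditional law of a response $Y$ given $X=x$, as in \cite{BGH25}. Theorems~\ref{thm:median} and~\ref{thm:time} and Corollary~\ref{cor:cons} give the following.

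\begin{corollary}
If the conditional laws are admissible and weakly continuous in $x$, the regression median $x\mapsto\Q(0\,|\,x)$ is a continuous function. If they form a $\CC^1$ family, the regression median is $\CC^1$ and $\nabla_x\Q(u\,|\,x)$ is jointly continuous on $\overline\B\times I$.
\end{corollary}

\subsection{Central Limit Theorem for the Smoothed Median}

We use a fixed smoothing kernel, as in \cite[Section~4.2]{GS}. Let $\Omega=\{h<0\}$ and $\Omega'$ be as in Definition~\ref{def:family}, and let $N>d/2+2$. Let $z\mapsto\mathcal K(\cdot,z)$ be a bounded measurable map into the Sobolev space $H^N(\Omega')$, with $\inf\mathcal K>0$ and $\int_\Omega\mathcal K(\cdot,z)=1$. For i.i.d.\ observations $Y_i$, set $\bar p=\mathbb E\,\mathcal K(\cdot,Y_1)$ and $\hat p_n=\frac1n\sum_i\mathcal K(\cdot,Y_i)$. Denote by $\bar\Q$ and $\hat\Q_n$ the center-outward quantile functions of these densities on $\Omega$.

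\begin{corollary}
The process $\sqrt n(\hat\Q_n-\bar\Q)$ converges in law in $\CC^{0,1/d}(\overline\B)$ to $\nabla\xi$. Here $\xi$ solves \eqref{eq:lin} at the density $\bar p$, with $\partial_th_t=0$ and $\partial_tp_t=\mathbb G$, and $\mathbb G$ is the centered Gaussian element of $H^N(\Omega')$ with the covariance of $\mathcal K(\cdot,Y_1)$. In particular, the smoothed median is asymptotically normal at rate $\sqrt n$.
\end{corollary}

\begin{proof}
The densities $\bar p+f$, with $f$ small in $H^N(\Omega')$ and $\int_\Omega f=0$, form a $\CC^1$ family indexed by $f$. Combine Theorem~\ref{thm:time}, the central limit theorem in Hilbert spaces and the delta method.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We rely on the following published results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A strictly convex Alexandrov solution of $\det D^2\phi=f$, with $f$ between two positive constants, is locally $\CC^{1,\delta}$ for some $\delta>0$. It is locally $\CC^{2,\alpha}$ if $f\in\CC^{0,\alpha}$, $0<\alpha<1$. The estimates depend only on the bounds on $\phi$ and $f$ and on the modulus of strict convexity. Monge--Amp\`ere measures converge weakly when convex functions converge locally uniformly \cite{Caf90b,FigalliBook}.
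\item\label{R2} If the surface area measure of a convex body has a positive H\"older density, then its support function is $\CC^{2,\delta}$ on $\Sp$ and its Gauss curvature is positive \cite{Caf90a,Caf90b}.
\item\label{R3} Consider a smooth, closed, strictly convex hypersurface in $\R^d$. If the $\nu$-th power of its Gauss curvature is a positive multiple of its support function, with $\nu>1/(d+1)$, then it is a sphere \cite{BCD}. For $d=2$, see \cite{Andrews}.
\end{enumerate}

Fix $r_0$ so small that the hypotheses hold in a neighborhood of $\overline{B_{r_0}}$, and set
\[
\psi(x)=\max_{|u|\le r_0}\big(\ip xu-\phi(u)\big),\qquad Z_t=\{\psi<t\},\qquad K=\partial\phi(0).
\]
Strict convexity of $\phi$ gives $\psi\in\CC^1(\R^d)$. For $|u|<r_0$, we have $\nabla\psi(x)=u$ if and only if $x\in\partial\phi(u)$. Moreover $\psi\ge0$, $\{\psi=0\}=K$, and the compact sets $\overline{Z_t}$ decrease to $K$ as $t\to0$. We fix $t_0\le1$ such that $|\nabla\psi|<r_0$ on $\overline{Z_{t_0}}$. By convexity,
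\begin{equation}\label{eq:psiup}
\psi(x)\le|u|\dist(x,K)\qquad\text{for }x\in\partial\phi(u),\ |u|<r_0 .
\end{equation}

\subsection{Sections of the Conjugate}

The following class of functions is stable under the limits that we will take.

\begin{definition}
Let $\sigma\ne0$ be $\kappa$-homogeneous. A \emph{$\sigma$-pair} $(Z,\psi)$ consists of a bounded open convex set $Z\subset\R^d$ and a bounded convex function $\psi$ on $Z$, with $\inf\psi=0$, such that $\nu=(\nabla\psi)_\#(\mathbf 1_Z\,dx)$ satisfies, for some constant $\Lambda$,
\[
\nu\le\Lambda\sigma\ \text{ on }\R^d,\qquad \nu\ge\Lambda^{-1}\sigma\ \text{ on }B_{1/\Lambda}.
\]
\end{definition}

In our setting $(Z_{t_0},\psi)$ is a $\mu$-pair. This follows from \eqref{eq:two}, because $\partial\phi(u)\subset Z_{t_0}$ for small $u$.

Given any $\sigma$-pair and $0<t\le1$, write $Z_t=\{x\in Z:\psi(x)<t\}$. By John's theorem there are $z$ and $A$ with $z+AB_1\subset Z_t\subset z+AB_d$. Define
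\[
\tilde Z=A^{-1}(Z_t-z),\qquad\tilde\psi(y)=\frac{\psi(z+Ay)}t,\qquad\tilde\sigma=\frac{t^\kappa}{|\det A|}(A^\top)_\#\sigma .
\]

\begin{lemma}\label{lem:norm}
The pair $(\tilde Z,\tilde\psi)$ is a $\tilde\sigma$-pair with a constant independent of $t$, and $\tilde\sigma(B_1)\asymp1$. In particular,
\begin{equation}\label{eq:bal0}
|Z_t|\asymp t^\kappa\,\sigma(\{u:|A^\top u|<1\}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\tilde\psi=A^\top\nabla\psi/t$, the measure $\tilde\nu=(\nabla\tilde\psi)_\#(\mathbf 1_{\tilde Z}dy)$ satisfies $\tilde\nu\le\Lambda\tilde\sigma$.

Let $y\notin\tilde Z$ be in the domain of $\tilde\psi$. Join $y$ to a point of $\tilde Z$ where $\tilde\psi<1/2$. Along this segment $\tilde\psi$ reaches the value $1$ within distance $2d$ of that point, so $|\nabla\tilde\psi(y)|\ge1/(4d)$. Hence
\[
\tilde\nu(E)=|\det A|^{-1}\nu(tA^{-\top}E)\qquad\text{for }E\subset B_{1/(4d)}.
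\]
By convexity, $Z_t$ contains a translate of $ctZ$, so $t\|A^{-1}\|\lesssim1$. It follows that $\tilde\nu\ge\Lambda^{-1}\tilde\sigma$ on a ball $B_r$ with $r$ independent of $t$. This gives $\tilde\sigma(B_r)\le\Lambda|B_d|$. On the other hand, $|\nabla\tilde\psi|\le2$ on $B_{1/2}$, so $|B_{1/2}|\le\Lambda\tilde\sigma(B_3)$. Homogeneity yields $\tilde\sigma(B_1)\asymp1$, which is \eqref{eq:bal0}.
\end{proof}

Let $w_t(u)=\sup_{x,x'\in Z_t}\ip{x-x'}u$ be the width function of $Z_t$, and let $N_t=\{w_t<1\}$. Since $w_t(u)\asymp|A^\top u|$, the lemma gives, for our solution and $t\le t_0$,
\begin{equation}\label{eq:bal}
|Z_t|\asymp t^\kappa\mu(N_t)=t^\kappa\int_\Sp w_t^{-\kappa}\,d\theta .
\end{equation}

\subsection{Differentiability at the Origin}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
Suppose that $k=\dim K\ge1$. As $t\to0$, the function $w_t$ decreases to the width function $w_K$ of $K$. The latter is comparable to the length of the projection on a $k$-dimensional subspace. By monotone convergence, $\mu(N_t)$ stays bounded if $k>\kappa$ and tends to infinity if $k\le\kappa$.

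\emph{Case $k>\kappa$.} The sets $\partial\phi(B_s)$ shrink to $K$ as $s\to0$. By \eqref{eq:psiup}, there is $\eps(s)\to0$ such that $\partial\phi(B_s)\subset Z_{s\eps(s)}$. Then \eqref{eq:two} and \eqref{eq:bal} give
\[
s^\kappa\lesssim|\partial\phi(B_s)|\le|Z_{s\eps(s)}|\lesssim(s\eps(s))^\kappa,
\]
which is impossible.

\emph{Case $k\le\kappa$.} The set $K$ contains a segment of length $\ell>0$ in some unit direction $e$. After subtracting a linear function from $\phi$, we may assume that $0\in K$ and that $\ip xe\le0$ on $K$. Then $\sup_{Z_t}\ip xe\to0$.

Fix an integer $J$, and consider the sets
\[
N_t^j=\tfrac12N_t+\tfrac j\ell\,e,\qquad j=1,\dots,J.
\]
They are disjoint, because $w_t(u)\ge\ell|\ip ue|$. If $t$ is small and $u\in N_t^j$, then $\ip xu<1$ on $\overline{Z_t}$. The convex function $x\mapsto\psi(x)-t\ip xu$ thus vanishes at the origin and is positive on $\partial Z_t$. It attains its minimum, and does so only in $Z_t$. Hence $|tu|<r_0$ and $\partial\phi(tu)\subset Z_t$. By \eqref{eq:two} and \eqref{eq:bal},
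\[
\sum_{j=1}^J\mu(N_t^j)\le\Lambda t^{-\kappa}|Z_t|\le C\mu(N_t),
\]
with $C$ independent of $J$ and $t$. Next, $|u+je/\ell|\le2|u|$ whenever $|u|\ge J/\ell$, and therefore
\[
\mu(N_t^j)\ge2^{\kappa-d}\big(2^{-\kappa}\mu(N_t)-(J/\ell)^\kappa\big).
\]
Dividing by $\mu(N_t)$ and letting $t\to0$ gives $2^{-d}J\le C$. This fails for large $J$.
\end{proof}

From now on we subtract $\ip\m u$ from $\phi$ and translate $p$ accordingly. Thus $\m=0$, $K=\{0\}$ and $\phi\ge0$. By \ref{R1}, $\phi$ is $\CC^1$ near the origin.

\subsection{H\"older Estimate for Measurable Densities}

In this subsection $\kappa=1$. For $1\le k\le d$, let $\pi_k$ be the orthogonal projection on $V_k=\R^k\times\{0\}$. Let $\sigma_k$ be the $1$-homogeneous measure with density $|u|^{1-k}$ on $V_k$.

\begin{lemma}\label{lem:meas}
Let $T_n=\diag(\ell_1^n,\dots,\ell_k^n)$ with $\ell_1^n\ge\dots\ge\ell_k^n>0$. Suppose that $\ell_i^n/\ell_1^n\to\alpha_i$, where $\alpha_j>0=\alpha_{j+1}$ for some $j<k$. Then $(T_n)_\#\sigma_k$, normalized so that $B_1$ has mass one, converges vaguely to a positive multiple of $T_\#\sigma_j$, where $T=\diag(\alpha_1,\dots,\alpha_j)$.
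\end{lemma}

\begin{proof}
By homogeneity we may take $\ell_1^n=1$. Write $u=(u',u'')\in\R^j\times\R^{k-j}$. If $j\ge2$, then $\int|u|^{1-k}du''=c|u'|^{1-j}$ with $c<\infty$, and dominated convergence gives the claim.

If $j=1$, this integral diverges, so $(T_n)_\#\sigma_k(B_1)\to\infty$ by Fatou's lemma. On the other hand, polar coordinates in $u''$ give
\[
(T_n)_\#\sigma_k(\{|u'|\le R,\ \eps\le|u''|\le R\})\le CR\log(R/\eps).
\]
Every limit of the normalized measures is therefore supported on $V_1$. It is also even and $1$-homogeneous and gives mass one to $B_1$, so it equals $\sigma_1/2$.
\end{proof}

\begin{proposition}\label{prop:holder}
Let $1\le k\le d$, let $(Z,\psi)$ be a $\sigma_k$-pair, and set $D(t)=\diam\pi_k(Z_t)$. Then $D(t)\lesssim t^\beta$ for every $0<\beta<1/(d+1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shortest axis.} In Lemma~\ref{lem:norm} we may multiply $A$ on the right by an orthogonal matrix. By the singular value decomposition we can thus assume that
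\[
\pi_kA=O\diag(\ell_1,\dots,\ell_k)\,\pi_k,\qquad\ell_1\ge\dots\ge\ell_k>0,
\]
with $O$ an orthogonal map of $V_k$. Then $2\ell_1\le D(t)\le2d\ell_1$, and $\tilde\sigma$ is a multiple of the image of $\sigma_k$ under $\diag(\ell_1,\dots,\ell_k)$. By \eqref{eq:bal0}, $|Z_t|\lesssim t/\ell_k$.

Since $\nabla\psi\in V_k$ almost everywhere, $\psi$ is constant on the fibers of $\pi_k$ in $Z$. The set $z+\frac{\ell_k}{\diam Z}(Z-z)$ lies in $Z$ and projects into $\pi_k(Z_t)$, so it lies in $Z_t$. Hence $|Z_t|\gtrsim\ell_k^d$, and
\begin{equation}\label{eq:short}
\ell_k\lesssim t^{1/(d+1)} .
\end{equation}
This proves the proposition for $k=1$. We now assume that it holds for all pairs with a smaller value of $k$, and that it fails for the given pair and some $\beta$.

\emph{Step 2: choice of scales.} The sequence $f(i)=\log_2D(2^{-i})+\beta i$ is unbounded above and satisfies $f(i+1)\le f(i)+\beta$. For large $n$, let $i_n'$ be the first index with $f\ge2n$, and let $i_n$ be the last index before $i_n'$ with $f\le n$. Then $f(i_n)>n-\beta$, $i_n'-i_n\ge n$, and $f\ge f(i_n)$ between $i_n$ and $i_n'$. With $t_n=2^{-i_n}$, we obtain
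\begin{equation}\label{eq:scales}
t_n^{-\beta}D(t_n)\to\infty,\qquad D(\tau t_n)\ge\tau^\beta D(t_n)\quad\text{for }\tau=2^{-1},\dots,2^{-n}.
\end{equation}
By \eqref{eq:short}, the axes at level $t_n$ satisfy $\ell_k^n/\ell_1^n\to0$. Along a subsequence, Lemma~\ref{lem:meas} applies with some $j<k$.

\emph{Step 3: the limit pair.} Let $(\tilde Z_n,\tilde\psi_n)$ be the normalized pairs at level $t_n$. We have $B_1\subset\tilde Z_n\subset B_d$ and $0\le\tilde\psi_n<1$. Along a further subsequence, $\tilde Z_n$ converges in the Hausdorff sense to an open convex set $Z_\infty$. Moreover $\tilde\psi_n\to\psi_\infty$ locally uniformly in $Z_\infty$, and the gradients converge almost everywhere. By Lemmas~\ref{lem:norm} and~\ref{lem:meas}, we may also assume that $\tilde\sigma_n\to c\,T_\#\sigma_j$ with $c>0$. The two inequalities that define a pair pass to the limit by dominated convergence.

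Suppose that $y_n\to y$ and $\tilde\psi_n(y_n)<\tau$. For $0<\delta<1$, convexity gives $\tilde\psi_n((1-\delta)y_n)\le\tau+\delta$, and hence $\psi_\infty((1-\delta)y)\le\tau+\delta$. It follows that $\inf\psi_\infty=0$, and that limits of points of $\{\tilde\psi_n<\tau\}$ lie in the closure of $\{\psi_\infty<2\tau\}$. In particular, a linear change of the first $j$ coordinates makes $(Z_\infty,\psi_\infty)$ a $\sigma_j$-pair.

Finally,
\[
D(\tau t_n)\le\ell_1^n\diam\pi_j(\{\tilde\psi_n<\tau\})+2d\,\ell_{j+1}^n .
\]
Dividing by $\ell_1^n$ and using \eqref{eq:scales}, we find $\diam\pi_j(\{\psi_\infty<2\tau\})\ge2\tau^\beta$ for all dyadic $\tau<1$. This contradicts the induction hypothesis, applied with an exponent between $\beta$ and $1/(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
Apply Proposition~\ref{prop:holder} with $k=d$. For small $u$ and $x=\nabla\phi(u)$, it gives, together with \eqref{eq:psiup},
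\[
|x|\lesssim\psi(x)^\beta\le(|u|\,|x|)^\beta .
\]
Thus $|x|\lesssim|u|^{\beta/(1-\beta)}$, and $\beta/(1-\beta)\to1/d$ as $\beta\to1/(d+1)$.
\end{proof}

\subsection{The Monotonicity Formula}

We return to general $\kappa$ and assume the hypotheses of Theorem~\ref{thm:local}(3). By \ref{R1}, $\phi$ is $\CC^2$ in a punctured neighborhood of the origin, with $H:=D^2\phi>0$. Set
\[
b=\frac\kappa a,\qquad v=\ip u{\nabla\phi},\qquad W=v-a\phi .
\]
The function $W$ vanishes exactly when $\phi$ is homogeneous of degree $a$. Fix a smooth nonincreasing function $\eta$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For small $r>0$, put $\eta_r=-\eta'(v/r)/r\ge0$ and
\[
M(r)=\int\eta(v/r)\,d\mu,\qquad\CD(r)=\int\eta_r\ip{H^{-1}\nabla W}{\nabla W}\,d\mu .
\]
In the variable $x=\nabla\phi(u)$ we have $v=\ip x{\nabla\psi(x)}$ and $d\mu=p\,dx$. Convexity gives $\psi(x)\le v\le\psi(2x)$. So the integrands are supported in $\overline{Z_r}$, and $v<r/2$ on $\frac14Z_r$. In particular,
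\begin{equation}\label{eq:MZ}
M(r)\asymp|Z_r| .
\end{equation}
Let $\eps(r)$ be the oscillation of $p$ on $Z_r$. The next computation follows the idea of \cite{CT}.

\begin{lemma}\label{lem:mono}
The function $\chi(r)=r^{-b}M(r)$ satisfies
\begin{equation}\label{eq:mono}
a^2r\chi'(r)=-r^{-b}\CD(r)+O(\eps(r))\,\chi(r).
\end{equation}
Moreover, $\int\eta_r\ip{Hu}u\,d\mu\le\kappa M(r)$.
\end{lemma}

\begin{proof}
We have $rM'=\int\eta_rv\,d\mu$. Set
\[
I_1=\int\eta_r\ip{Hu}u\,d\mu,\qquad I_2=\int\eta_r\ip{H^{-1}\nabla\phi}{\nabla\phi}\,d\mu .
\]
Since $\diver(qu)=\kappa q$ and $\ip u{\nabla v}=v+\ip{Hu}u$, an integration by parts gives
\[
\kappa M=rM'+I_1 .
\]
This proves the second claim. The same computation in the variable $x$, with Lebesgue measure, gives
\[
d\int\eta(v/r)\,dx=\int\eta_r\big(v+\ip{D^2\psi\,x}x\big)\,dx .
\]
Both integrands are nonnegative and supported in $\overline{Z_r}$. Replacing $p(0)\,dx$ by $p\,dx$ therefore yields
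\[
rM'+I_2=(1+O(\eps(r)))\,d\cdot M .
\]
Finally, $\nabla W=Hu-\frac\kappa d\nabla\phi$, so
\[
\CD=I_1-\frac{2\kappa}d\,rM'+\frac{\kappa^2}{d^2}I_2=\kappa aM-a^2rM'+O(\eps(r))M .
\]
This is \eqref{eq:mono}.
\end{proof}

\begin{lemma}\label{lem:round}
Near the origin, $|\nabla\phi(u)|\lesssim|u|^{\kappa/d}$. Moreover, $\int_\Sp|W(s\theta)|\,d\theta=o(s^a)$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $\ell_1\ge\dots\ge\ell_d$ be the semi-axes of the John ellipsoid of $Z_r$. Fix $\delta>0$ smaller than $\kappa/d$ and $1-\kappa/d$. Set $\delta_1=\kappa/d+\delta$, $\delta_d=\kappa/d-\delta$, and $\delta_i=\kappa/d$ otherwise. These exponents lie in $(0,1)$ and add up to $\kappa$. In the coordinates of the axes,
\[
w_r(\theta)^\kappa\ge\prod_i(\ell_i|\theta_i|)^{\delta_i},
\]
and $\prod_i|\theta_i|^{-\delta_i}$ is integrable on $\Sp$. Hence \eqref{eq:bal} gives $|Z_r|\lesssim r^\kappa|Z_r|^{-\kappa/d}(\ell_d/\ell_1)^\delta$. By \eqref{eq:MZ}, this means
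\begin{equation}\label{eq:ecc}
\chi(r)\lesssim(\ell_d/\ell_1)^{\delta/a}\le1 .
\end{equation}

By Lemma~\ref{lem:mono}, $r(\log\chi)'\le C\eps(r)$. Since $K$ is a point, $\eps(r)\to0$, and so $\chi(r)\ge r^{o(1)}$. Then \eqref{eq:ecc} gives $\ell_1/\ell_d\le r^{-o(1)}$ and $\diam Z_r\le r^{b/d-o(1)}$. As $p$ is H\"older continuous, $\eps(r)/r$ is integrable at zero. Returning to the differential inequality, we obtain $\chi\gtrsim1$. Thus $\ell_1/\ell_d$ is bounded and $\diam Z_r\lesssim r^{b/d}$. For $x=\nabla\phi(u)$, \eqref{eq:psiup} now gives $|x|\lesssim(|u||x|)^{\kappa/(d+\kappa)}$, which is the first claim.

Since $\chi\asymp1$, integrating \eqref{eq:mono} shows that $r^{-b-1}\CD(r)$ is integrable at zero. The Cauchy--Schwarz inequality and Lemma~\ref{lem:mono} give
\[
\int\eta_r|\ip u{\nabla W}|\,d\mu\lesssim(r^b\CD(r))^{1/2}.
\]
We integrate over $0<r<2t$, noting that $\int_0^{2t}\eta_r\,dr\ge1$ wherever $0<v<t$. This yields
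\[
\int_{\{v<t\}}|\ip u{\nabla W}|\,d\mu\lesssim\Big(\int_0^{2t}\frac{\CD(r)}{r^{b+1}}\,dr\Big)^{1/2}\Big(\int_0^{2t}r^{2b+1}dr\Big)^{1/2}=o(t^{b+1}).
\]
By the first claim, $B_s\subset\{v<Cs^a\}$. Taking $t=Cs^a$ and using polar coordinates, we find
\[
\int_\Sp\int_{s/2}^s|\partial_\rho W(\rho\theta)|\,d\rho\,d\theta=o(s^a).
\]
The function $W$ is continuous with $W(0)=0$, so summing over dyadic scales proves the second claim.
\end{proof}

\subsection{Classification of Blow-ups}

\begin{lemma}\label{lem:class}
Let $\Phi\ge0$ be a convex function on $\R^d$ that is homogeneous of degree $a$ and satisfies $p(0)|\partial\Phi(E)|=\mu(E)$ for all Borel sets $E$. Then $\Phi=\Phi_*$.
\end{lemma}

\begin{proof}
The function $h=(a\Phi)^{1/a}$ is $1$-homogeneous with convex sublevel sets. It is therefore the support function of a compact convex set $G\ni0$, and $\partial\Phi(u)=h(u)^{a-1}\partial h(u)$. The equation shows that $G$ has nonempty interior and that the cone $N=\{h=0\}$ has measure zero.

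Let $S_G$ be the surface area measure of $G$, and let $E\subset\Sp\setminus N$ be a Borel set. The set $\{\rho\theta:\theta\in E,\ 0<\rho\le1/h(\theta)\}$ has $\mu$-measure $\int_Eh^{-\kappa}d\theta$. Its image under $\partial\Phi$ is the union of the segments joining the origin to the boundary points of $G$ with a normal in $E$. This image has volume $\frac1d\int_Eh\,dS_G$ \cite{Schneider}. Hence
\begin{equation}\label{eq:mink}
dS_G=\frac d{p(0)}\,h^{-1-\kappa}\,d\theta\qquad\text{on }\Sp\setminus N .
\end{equation}

We show that the origin is interior to $G$, by a reflection argument borrowed from \cite{AGN}. If it is not, then $N\ne\{0\}$. Pick $y$ with $\ip yu>0$ on $N\setminus\{0\}$, for instance the opposite of an interior point of $G$. Let $e$ be the projection of $y$ on the convex cone $N$, normalized to unit length. Then $e\in N$, and $\ip eu\ge0$ for all $u\in N$.

Since $h(e)=0$, the set $G$ lies in $\{\ip xe\le0\}$. For $\ip\theta e>0$, the reflected direction $\theta^*=\theta-2\ip\theta ee$ thus satisfies $h(\theta)\le h(\theta^*)$, with strict inequality near $\theta=e$. The measure $S_G$ is finite and has barycenter zero, so \eqref{eq:mink} gives
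\[
0=\int_\Sp\ip\theta e\,dS_G\ge\frac d{p(0)}\int_{\{\ip\theta e>0\}}\ip\theta e\big(h(\theta)^{-1-\kappa}-h(\theta^*)^{-1-\kappa}\big)\,d\theta>0 .
\]
This is a contradiction.

Thus $h>0$ on $\Sp$, and $S_G$ has a positive Lipschitz density. By \ref{R2} and Schauder estimates, $\partial G$ is smooth and strictly convex. By \eqref{eq:mink}, its Gauss curvature is a multiple of $h^{1+\kappa}$. Since $\kappa<d$, \ref{R3} applies with $\nu=1/(1+\kappa)$, and $\partial G$ is a sphere. Then \eqref{eq:mink} shows that $h$ is constant on $\Sp$, with $h^{d+\kappa}=1/(\omega_dp(0))$. This means that $\Phi=\Phi_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(3)]
By Lemma~\ref{lem:round}, the functions $\phi_s$ are locally uniformly Lipschitz. Let $\Phi$ be a locally uniform limit along a sequence $s\to0$. The gradients converge almost everywhere, so the second claim of that lemma gives $\ip u{\nabla\Phi}=a\Phi$ almost everywhere. Hence $\Phi$ is homogeneous of degree $a$. Passing to the limit in
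\[
p(s^{\kappa/d}\nabla\phi_s)\det D^2\phi_s=q
\]
gives $p(0)|\partial\Phi(E)|=\mu(E)$. By Lemma~\ref{lem:class}, $\Phi=\Phi_*$.

So the whole family converges to $\Phi_*$. The convergence holds in $\CC^1_{\rm loc}$ because all these functions are convex and differentiable. Since $\Phi_*$ is strictly convex, the estimates in \ref{R1} are uniform for small $s$ on every compact annulus. They give a $\CC^{1,\delta}$ bound, and then a $\CC^{2,\delta'}$ bound for some $\delta'>0$. If $p$ is Lipschitz, they then give a $\CC^{2,\alpha'}$ bound for every $\alpha'<1$. The remaining claims follow by compactness.
\end{proof}

\section{Proof of Theorem~\ref{thm:time}}\label{sec:time}

Here $\kappa=1$ and $a=1+1/d$. Fix $t\in I$, and write $H=D^2\phi_t$. Let $\Phi_*$ be the profile of $\phi_t$ given by Theorem~\ref{thm:local}(3).

\subsection{Fr\'echet Derivative of the Functional}

\begin{lemma}\label{lem:inX}
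We have $\phi_t\in\CX$, and the eigenvalues of $|u|^{2-a}H$ lie between two positive constants. Moreover, $\ip{\nabla h_t(\nabla\phi_t(u))}u>0$ on $\Sp$.
\end{lemma}

\begin{proof}
Near the origin, the first two claims follow from Theorem~\ref{thm:local}(3). On compact subsets of $\B\setminus\{0\}$ they follow from \ref{R1}.

To reach the boundary, replace $\phi_t$ by a regularized maximum $\hat\phi$ of $\phi_t$ and $\ip{\m_t}u+\delta(1+|u|^2)$. For small $\delta$, the function $\hat\phi$ is locally $\CC^{2,\alpha}$ in $\B$, has a positive definite Hessian, and equals $\phi_t$ outside $B_{1/2}$. Its gradient transports the density $p_t(\nabla\hat\phi)\det D^2\hat\phi$ to $P_t$. This density is positive and belongs to $\CC^{0,\alpha}(\overline\B)$, since it equals $q$ outside $B_{1/2}$. Brenier potentials between positive $\CC^{0,\alpha}$ densities on bounded uniformly convex $\CC^2$ domains are $\CC^{2,\alpha}$ up to the boundary \cite{Caf96,CLW}. This proves the first two claims.

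The function $h_t(\nabla\phi_t)$ is negative in $\B$ and vanishes on $\Sp$. On $\Sp$, its gradient $H\nabla h_t(\nabla\phi_t)$ is nonzero, and hence is a positive multiple of $u$. The last claim follows because $H^{-1}>0$.
\end{proof}

Let $\CY=\CC^{0,\alpha}_0\times\CC^{1,\alpha}(\Sp)$. For $(t',\phi,c)$ near $(t,\phi_t,0)$ in $I\times\CX\times\R$, define
\[
\Gamma(t',\phi,c)=\Big(\log\det D^2\phi-\log q+\log p_{t'}(\nabla\phi)-c,\ \ h_{t'}(\nabla\phi)|_\Sp\Big).
\]
Since $(2-a)d=d-1$, the first two terms equal $\log\det(|u|^{2-a}D^2\phi)$ up to a constant. This is a smooth function of $\phi$ with values in the Banach algebra $\CC^{0,\alpha}_0$.

The two compositions are $\CC^1$ because $\alpha<\gamma$. This is the standard differentiability of composition operators in H\"older spaces \cite{LO}, used in the same way in \cite{GS}. It applies uniformly on all rescaled annuli, since the maps $\nabla\phi(s\,\cdot)$ are bounded in $\CC^{1,\alpha}$ there by $C\|\phi\|_\CX$. Thus $\Gamma$ is $\CC^1$ with values in $\CY$. Its derivative in $(\phi,c)$ at $(t,\phi_t,0)$ is
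\[
\CA(\xi,c)=\big(L\xi-c,\ \ip{\nabla h_t(\nabla\phi_t)}{\nabla\xi}|_\Sp\big),
\]
where $L$ is the operator on the first line of \eqref{eq:lin}.

\subsection{Linearized Monge--Amp\`ere Equation}

We compare $L$ with the operator associated with the profile. In polar coordinates $u=r\theta$,
\[
L_0\xi:=\tr\big([D^2\Phi_*]^{-1}D^2\xi\big)=c_*^{-1}r^{-a}\big(d\,(r\partial_r)^2-r\partial_r+\Delta_\Sp\big)\xi .
\]
Let $Y_j$ be a spherical harmonic of degree $j$. Then $L_0(r^\lambda Y_j)=0$ if and only if
\[
d\lambda^2-\lambda=j(j+d-2).
\]
Denote the roots by $\lambda_j^-<\lambda_j^+$. They are $0$ and $1/d$ for $j=0$, and $1/d-1$ and $1$ for $j=1$. For $j\ge2$ we have $\lambda_j^-<0$ and $\lambda_j^+>a$, because $da^2-a=d+1<2d$. In particular, $a$ is never a root. The next lemma is a simple case of the theory of elliptic operators on cones \cite{LM}.

\begin{lemma}\label{lem:model}
The operator $L_0:\CC^{2,\alpha}_a(\R^d\setminus\{0\})\to\CC^{0,\alpha}_0(\R^d\setminus\{0\})$ is an isomorphism.
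\end{lemma}

\begin{proof}
Write $\xi=r^ag(s,\theta)$ with $s=\log r$. On the cylinder $\R\times\Sp$, the equation $L_0\xi=f$ becomes
\[
d\,g_{ss}+(2d+1)g_s+(d+1)g+\Delta_\Sp g=c_*f,
\]
and the weighted norms become the usual H\"older norms. On harmonics of degree $j$, this is an ordinary differential equation with characteristic roots $\lambda_j^\pm-a$. These roots are real, and stay away from zero and from each other uniformly in $j$. The equation therefore has a unique bounded solution, given by convolution with a kernel bounded by $Ce^{-\delta|s|}$, where $C$ and $\delta>0$ do not depend on $j$. Consequently there is a unique solution $g\in L^\infty(\R;L^2(\Sp))$, with norm at most $C\|f\|_\infty$. Interior elliptic estimates on pieces of the cylinder of unit length give the $\CC^{2,\alpha}$ bound.
\end{proof}

\begin{proposition}\label{prop:iso}
The operator $\CA:\CX\times\R\to\CY$ is an isomorphism.
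\end{proposition}

\begin{proof}
Let $\CA_0(\xi,c)=(L_0\xi-c,\ \partial_r\xi|_\Sp)$. This is the operator $\CA$ for the uniform law on the ball of radius $c_*$, whose potential is $\Phi_*$.

\emph{Step 1: $\CA$ and $\CA_0$ are injective.} Suppose that $\CA(\xi,c)=0$, and let $\psi_t$ be the conjugate of $\phi_t$. The field $V=\nabla\xi(\nabla\psi_t)$ is continuous on $\overline{\Omega_t}$, is $\CC^1$ away from $\m_t$, and is tangent to $\partial\Omega_t$. It satisfies
\[
\diver(p_tV)=p_t\,(L\xi)(\nabla\psi_t)=c\,p_t .
\]
Integrate over $\Omega_t$ with a small ball about $\m_t$ removed. The flux through the small sphere tends to zero, since $V$ is bounded and $d\ge2$. Hence $c=0$. Multiplying the equation by $\xi(\nabla\psi_t)$ and integrating in the same way gives
\[
\int_{\Omega_t}p_t\ip{D^2\psi_t\,V}V=0 .
\]
So $\nabla\xi=0$, and $\xi=0$ because $\xi(0)=0$. The same proof applies to $\CA_0$.

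\emph{Step 2: an a priori estimate.} For $0\le\tau\le1$, set $\CA_\tau=\tau\CA+(1-\tau)\CA_0$ and $L_\tau=\tau L+(1-\tau)L_0$. We claim that, for $\xi=\ip yu+\zeta\in\CX$,
\begin{equation}\label{eq:apriori}
\|\zeta\|_{\CC^{2,\alpha}_a}\lesssim\|\CA_\tau(\xi,c)\|_\CY+|y|+|c|+\|\zeta\|_\infty .
\end{equation}
Consider $L-L_0$ acting on the functions in $\CC^{2,\alpha}_a$ that are supported in $B_\delta$, with values in $\CC^{0,\alpha}_0$. Its norm tends to zero with $\delta$. Indeed, the second-order coefficients converge by Theorem~\ref{thm:local}(3), and the first-order term gains a factor $\delta^{1/d}$. Fix a small $\delta$, and a cutoff $\varphi$ supported in $B_\delta$ and equal to one on $B_{\delta/2}$. Lemma~\ref{lem:model} gives
\[
\|\varphi\zeta\|_{\CC^{2,\alpha}_a}\lesssim\|L_\tau(\varphi\zeta)\|_{\CC^{0,\alpha}_0}.
\]
Away from the origin, $L_\tau$ is uniformly elliptic and the boundary condition is oblique, by Lemma~\ref{lem:inX}. The interior and oblique Schauder estimates \cite[Chapter~6]{GT} then bound $\zeta$ in $\CC^{2,\alpha}(\overline\B\setminus B_{\delta/4})$ by the right-hand side of \eqref{eq:apriori}. This also controls the commutator of $L_\tau$ with $\varphi$, and \eqref{eq:apriori} follows.

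The last three terms in \eqref{eq:apriori} are compact seminorms on $\CX\times\R$. Each $\CA_\tau$ thus has closed range and a finite-dimensional kernel. By stability of the index of semi-Fredholm operators \cite[Chapter~IV]{Kato}, $\CA$ and $\CA_0$ have the same index.

\emph{Step 3: $\CA_0$ is onto.} Let $(f,g)\in\CY$. Extending $f$ and using Lemma~\ref{lem:model}, we may assume that $f=0$. If $g=Y_j$ with $j\ge1$, take $c=0$ and $\xi=r^{\lambda_j^+}Y_j/\lambda_j^+$. This function is in $\CX$, since it is linear for $j=1$ and $\lambda_j^+>a$ for $j\ge2$. If $g$ is constant, take a multiple of $r^a$ for $\xi$, and the constant $L_0\xi$ for $c$.

A general $g$ is a uniform limit of finite sums of spherical harmonics that are bounded in $\CC^{1,\alpha}(\Sp)$. Since $\CA_0$ is injective with closed range, the corresponding solutions are bounded in $\CX\times\R$. The Arzel\`a--Ascoli theorem provides a solution for $g$.

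Thus $\CA_0$ has index zero, and so does $\CA$. By Step~1, $\CA$ is an isomorphism.
\end{proof}

\subsection{The Implicit Function Theorem}

By Proposition~\ref{prop:iso}, there is a $\CC^1$ map $t'\mapsto(\tilde\phi_{t'},c_{t'})\in\CX\times\R$, defined near $t$ and equal to $(\phi_t,0)$ at $t$, such that $\Gamma(t',\tilde\phi_{t'},c_{t'})=0$.

For $t'$ close to $t$, the function $\tilde\phi_{t'}$ is $\CC^1$ on $\overline\B$ and has a positive definite Hessian away from the origin. It is therefore strictly convex. Its gradient is a continuous injection that maps $\Sp$ into $\partial\Omega_{t'}$, so it maps $\B$ homeomorphically onto $\Omega_{t'}$ by invariance of domain. A change of variables gives
\[
e^{c_{t'}}=\int_\B p_{t'}(\nabla\tilde\phi_{t'})\det D^2\tilde\phi_{t'}=\int_{\Omega_{t'}}p_{t'}=1 .
\]
Hence $c_{t'}=0$, and $\nabla\tilde\phi_{t'}$ pushes $U$ to $P_{t'}$. By uniqueness of the transport map, $\tilde\phi_{t'}=\phi_{t'}$.

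Differentiating $\Gamma(t',\phi_{t'},0)=0$ at $t'=t$ gives \eqref{eq:lin}. Its solution in $\CX$ is unique because $\CA$ is injective. This completes the proof of Theorem~\ref{thm:time}. \qed

\end{document}
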